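\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation of non-archimedean Lyapunov exponents]{A short proof of the approximation formula for non-archimedean Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

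\begin{abstract}
Gauthier, Okuyama and Vigny showed that, over a non-archimedean field of characteristic $0$, the truncated multipliers of the $n$-periodic points of a rational map approximate its Lyapunov exponent with an explicit, locally uniform error. We give a short self-contained proof, with smaller constants. It uses neither Fatou and Julia sets nor the theorem that strongly attracting cycles attract critical points. These are replaced by a connectedness argument and by the multiplicativity of Gauss norms.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d\geq2$ is an integer and $\Rat_d$ is the variety of endomorphisms of $\bP^1$ of degree $d$. The Lyapunov exponent of such a map is a transcendental quantity, whereas the symmetric functions of its multipliers are regular functions on $\Rat_d$. Gauthier, Okuyama and Vigny compared the two, locally uniformly in the map, first over $\mathbb{C}$ in \cite{GOV19} and then over non-archimedean fields in \cite[Theorem~A]{GOV20}. The latter formula underlies their results on degenerations, on the critical height and on multiplier maps. The purpose of this note is to prove it by a shorter route.

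\subsection*{Notations}
The field $K$ has characteristic $0$, is algebraically closed, and is complete for a non-trivial non-archimedean absolute value. Its valuation ring is $\cO_K$, and $\bP^1:=\bP^1(K)$. We put
\[\lambda_d:=\min\{|1|,|2|,\ldots,|d|\}\in\,]0,1].\]

Given $f\in\Rat_d(K)$, we regard $\Crit(f)$ and $\Fix(f^m)$ as divisors on $\bP^1$, of degrees $2d-2$ and $d^m+1$. Sums over them, and over fibers of $f^m$, count multiplicities. The points of formal exact period $n$ make up the effective divisor
\begin{equation}\label{eq:dynatomic}
\Fix^*(f^n):=\sum_{m|n}\mu(n/m)\Fix(f^m),\quad\text{of degree}\quad d_n:=\sum_{m|n}\mu(n/m)(d^m+1),
\end{equation}
where $\mu$ is the M\"obius function; see \cite[\S4.1]{Sil}. We also write $\sigma_2(n):=\sum_{m|n}m^2$.

A homogeneous lift $F\colon K^2\to K^2$ of $f$ is \emph{minimal} if the largest absolute value of its coefficients is $1$. The number $|\Res(f)|\in\,]0,1]$ is the absolute value of the resultant of a minimal lift.

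\subsection{The approximation formula}
Let $\mu_f$ be the equilibrium measure of $f$ on the Berkovich projective line $\sP^1$, and $f^\#$ the chordal derivative. The two quantities to be compared are
\[L(f):=\int_{\sP^1}\log f^\#\,\rd\mu_f\quad\text{and}\quad L_n(f,r):=\frac1{nd_n}\sum_{z\in\Fix^*(f^n)}\log\max\{r,|(f^n)'(z)|\}.\]

\begin{mainth}\label{tm:main}
Let $f\in\Rat_d(K)$, $n\geq1$ and $0<r\leq\lambda_d^{\,n}$. Then
\[|L_n(f,r)-L(f)|\leq4(d-1)^2\left(|L(f)|-4\log|\Res(f)|+\frac{|\log r|}{n}\right)\frac{\sigma_2(n)}{d_n}.\]
One may replace $-\log|\Res(f)|$ by its infimum over the conjugacy class of $f$.
\end{mainth}

The bound in \cite[Theorem~A]{GOV20} is
\[8(d-1)^2\left(|L(f)|-\frac{4d^2-2d-1}{d(2d-2)}\log|\Res(f)|+|\log r|\right)\frac{\sigma_2(n)}{d_n},\]
for $0<r\leq\epsilon_{d^n}:=\min_{1\leq j\leq d^n}|j|^{d^n}$. Since $\frac{4d^2-2d-1}{d(2d-2)}>2$ and $\epsilon_{d^n}\leq\lambda_d^{\,n}$, Theorem~\ref{tm:main} contains that statement.

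For a single map, formulas of this kind go back to Szpiro and Tucker \cite{ST} and, with a rate, to Okuyama \cite{Oku}. The proof in \cite{GOV20} has two dynamical inputs. One is the theorem of Benedetto, Ingram, Jones and Levy \cite{BIJL} that a cycle with small enough multiplier attracts a critical point. The other is a Przytycki-type lemma on the distance from critical points to the Julia set. That lemma enters through a case analysis for generic $f$, which is followed by a continuity argument. Rivera-Letelier \cite{RL} recently found the sharp form of the first input, and observed that it extends the formula to $r\leq\lambda_d^{\,n}$. The range in Theorem~\ref{tm:main} is therefore due to him.

We keep the outer frame of \cite{GOV20}: sum the potential-theoretic expression of $\log f^\#$ over periodic points, set the strongly attracting ones aside, and apply M\"obius inversion. What is new is the treatment of the two inputs.
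\begin{itemize}
\item It is enough to find a critical value of $f^m$ next to each strongly attracting fixed point of $f^m$. We get one by looking at a component of a sublevel set of $|(z-b)(f^m)'(z)|$, where $b$ is a neighboring fixed point (Proposition~\ref{prop:count}).
\item We divide the fixed point equation of $f^m$ by the factors of those points. The quotient does not vanish near a critical point, so its size there can be read from two Gauss norms (Lemma~\ref{lm:local}). This works for every $f$ at once.
\end{itemize}
Only textbook facts are quoted, and they are stated where they are needed.

\subsection*{Structure of the paper}
Section~\ref{sec:background} collects the background and proves the two estimates just described. Section~\ref{sec:approx} deduces Theorem~\ref{tm:main}.

\section{Background and key estimates}\label{sec:background}

From here on, $f\in\Rat_d(K)$ is fixed, $F$ is a minimal lift of $f$, and
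\[R:=-\log|\Res(f)|\geq0.\]

\subsection{Gauss norms and the Berkovich projective line}
The facts in this subsection can be found in \cite[Chapters~2 and~9, Appendix~A]{BR}.

If $P=\sum a_jz^j$ converges on $\{|z|\leq t\}$, its Gauss norm is $|P|_t:=\max_j|a_j|t^j$. This norm is multiplicative, satisfies $t|P'|_t\leq|P|_t$, and is the supremum of $|P|$ on the disk when $t\in|K^*|$. The largest index attaining the maximum is the number of zeros of $P$ in $\{|z|\leq t\}$, and the smallest is the number of zeros in $\{|z|<t\}$.

The Gauss norm centered at $x\in K$ defines a point $\cS_{x,t}\in\sP^1$, which depends continuously on $t$ and is of type~II when $t\in|K^*|$. We write $\cS_\can:=\cS_{0,1}$. The diameter $\diam\cS:=\inf_{y\in K}|z-y|(\cS)$ equals $t$ at $\cS_{x,t}$. The open disk $\sD(x,t):=\{|z-x|<t\}\subset\sP^1$ is connected, and $\cS_{x,t}$ is its only boundary point. The set $\bP^1$ is dense in $\sP^1$.

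A non-constant $h\in K(z)$ acts continuously on $\sP^1$ and preserves the type of every point. If $V\subset\sP^1$ is open and connected, then $h$ maps each component of $h^{-1}(V)$ onto $V$.

\subsection{The dynamical Green function and the Lyapunov exponent}
Capital letters $Z=(Z_0,Z_1)$, $W$, $Y$ denote non-zero vectors lying over the points $z=Z_1/Z_0$, $w$, $y$ of $\bP^1$. With $\|\cdot\|$ the maximum norm and $Z\wedge W:=Z_0W_1-Z_1W_0$, the chordal metric and the chordal derivative are
\begin{equation}\label{eq:chordal}
[z,w]=\frac{|Z\wedge W|}{\|Z\|\,\|W\|},\qquad f^\#(z)=\lim_{w\to z}\frac{[f(w),f(z)]}{[w,z]}=\frac{|\det DF(Z)|\,\|Z\|^2}{|d|\,\|F(Z)\|^2}.
\end{equation}
The functions $f^\#$ and $[\cdot,w]$ extend continuously to $\sP^1$.

The components of $F$ generate an ideal of $\cO_K[Z_0,Z_1]$ containing $\Res(F)Z_0^{2d-1}$ and $\Res(F)Z_1^{2d-1}$; see \cite[Proposition~2.13]{Sil}. Hence
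\begin{equation}\label{eq:growth}
e^{-R}\|Z\|^d\leq\|F(Z)\|\leq\|Z\|^d.
\end{equation}
So $T_F(z):=\log\|F(Z)\|-d\log\|Z\|$ takes values in $[-R,0]$, and the Green function $g_F:=\sum_{j\geq0}d^{-j-1}T_F\circ f^j$ takes values in $[-R/(d-1),0]$. It extends continuously to $\sP^1$. We need two basic properties of the probability measure $\mu_f=\delta_{\cS_\can}+\Delta g_F$ (see \cite[Chapter~10]{BR} or \cite{FR10}): it is $f$-invariant, and its potential is
\[\int\log[\cdot,w]\,\rd\mu_f=g_F(w)-g_F(\cS_\can)\qquad(w\in\bP^1).\]
Define
\[g_f:=g_F-\frac12\Bigl(g_F(\cS_\can)+\int g_F\,\rd\mu_f\Bigr),\qquad\Phi(z,w):=\log[z,w]-g_f(z)-g_f(w).\]
The kernel $\Phi$ is symmetric, and the preceding facts give
\begin{equation}\label{eq:Phi}
|g_f|\leq\frac{R}{d-1}\qquad\text{and}\qquad\int\Phi(\cdot,w)\,\rd\mu_f=0\quad(w\in\bP^1).
\end{equation}

The next two identities are known. They are also the starting point of \cite{GOV20}, where they are taken from work of Okuyama \cite{Oku} and of Okuyama and Stawiska. Here is a direct proof.

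\begin{lemma}\label{lm:identities}
For all $z\in\bP^1$ and $m\geq1$,
\begin{align}
\log f^\#(z)&=L(f)+\sum_{c\in\Crit(f)}\Phi(z,c)+2g_f(f(z))-2g_f(z),\label{eq:deriv}\\
\Phi(f^m(z),z)&=\sum_{w\in\Fix(f^m)}\Phi(z,w).\label{eq:fix}
\end{align}
\end{lemma}

\begin{proof}
Let $G(Z):=\log\|Z\|+g_f(z)$. Then $G\circ F-dG$ is constant, and $\Phi(z,w)=\log|Z\wedge W|-G(Z)-G(W)$. Splitting a non-zero binary form $H$ into linear factors gives
\[\log|H(Z)|-(\deg H)\,G(Z)=\mathrm{const}+\sum_{H(w)=0}\Phi(z,w).\]
We apply this to $\det DF(Z)$, using \eqref{eq:chordal}, then to $F^m(Z)\wedge Y$, and then to $F^m(Z)\wedge Z$. We obtain real constants $\alpha,\beta_y,\gamma$ such that
\begin{align*}
\log f^\#(z)&=\alpha+\sum_{c\in\Crit(f)}\Phi(z,c)+2g_f(f(z))-2g_f(z),\\
\Phi(f^m(z),y)&=\beta_y+\sum_{f^m(x)=y}\Phi(z,x),\\
\Phi(f^m(z),z)&=\gamma+\sum_{w\in\Fix(f^m)}\Phi(z,w).
\end{align*}
The first two lines extend to $z\in\sP^1$ by continuity. Integrating them against the invariant measure $\mu_f$ gives $\alpha=L(f)$ and $\beta_y=0$, by \eqref{eq:Phi}.

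Now take $y\in\bP^1$ not fixed by $f^m$, and sum the third line over the $d^m$ solutions $z$ of $f^m(z)=y$. By the second line, the result is
\[\Phi(f^m(y),y)=d^m\gamma+\sum_{w\in\Fix(f^m)}\Phi(w,y).\]
Comparing with the third line at $z=y$, we get $d^m\gamma=\gamma$, so $\gamma=0$.
\end{proof}

\subsection{Counting strongly attracting points}
We begin with a known distortion inequality; compare \cite{BIJL}, \cite{Jac} and \cite[Proposition~3.4]{FR25}.

\begin{lemma}\label{lm:distortion}
For every type~II point $\cS$ and every $m\geq1$,
\[\lambda_d^{\,m}\diam f^m(\cS)\leq|(f^m)'|(\cS)\,\diam\cS.\]
\end{lemma}

\begin{proof}
By the chain rule we may take $m=1$. Write $\cS=\cS_{x,\tau}$. As the residue field is infinite, the center $x$ can be chosen so that $f$ has no pole in $\{|z-x|<\tau\}$. On this disk $f-f(x)=\sum_{j\geq1}a_j(z-x)^j$. For $t<\tau$, the maximum of $|a_j|t^j$ is attained at some $j\leq d$, because $f-f(x)$ has at most $d$ zeros. For this $j$,
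\[t\,|f'|(\cS_{x,t})\geq|ja_j|t^j\geq\lambda_d\,|f-f(x)|(\cS_{x,t}).\]
Let $t\to\tau$ and use $|f-f(x)|(\cS)\geq\diam f(\cS)$.
\end{proof}

The following bound is a consequence of \cite[Corollary~1.1]{RL}, which sharpens \cite[Theorem~1.5]{BIJL}. Those papers also proceed by locating a critical value near an attracting point. For the weaker statement that we need, this can be done in a few lines.

\begin{proposition}\label{prop:count}
At most $(2d-2)m$ fixed points $a$ of $f^m$ satisfy $|(f^m)'(a)|<\lambda_d^{\,m}$.
\end{proposition}

\begin{proof}
Let $A$ be the set of these points. We may assume that $\#A\geq2$.

Some fixed point of $f$ has a multiplier of absolute value at least $|d|\geq\lambda_d$. Otherwise the $d+1$ multipliers $\xi_i$ would all satisfy $|\xi_i|<|d|$, contradicting the index formula $\sum\xi_i/(1-\xi_i)=-d$; see \cite[Theorem~1.14]{Sil}. After a conjugation this fixed point is $\infty$, so that $A\subset K$.

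Given $a\in A$, let $b$ be a point of $A\setminus\{a\}$ nearest to $a$, and put $t:=|a-b|$. The disk $\sD(a,t)$ meets $A$ only at $a$, so the disks attached to different points of $A$ are disjoint. Since $f^m$ has at most $(2d-2)m$ critical values, it suffices to find one in $\sD(a,t)$.

The rational function
\[h(z):=(z-b)\,(f^m)'(z)\]
satisfies $h(\infty)=\infty$ and $|h(a)|<\lambda_d^{\,m}t$. Let $U\subset\sP^1$ be the component of $\{|h|<\lambda_d^{\,m}t\}$ containing $a$. At a type~II point $\cS\in U$, Lemma~\ref{lm:distortion} and the inequality $\diam\cS\leq|z-b|(\cS)$ give
\[\lambda_d^{\,m}\diam f^m(\cS)\leq|h|(\cS)<\lambda_d^{\,m}t.\]
So the connected set $f^m(U)$ misses the type~II point $\cS_{a,t}$. As it contains $a$, it lies in $\sD(a,t)$.

Finally, $h$ maps $U$ onto $\sD(0,\lambda_d^{\,m}t)$, so it has a zero $c\in U\cap K$. We have $c\neq b$, because $f^m(b)=b\notin\sD(a,t)$. Hence $(f^m)'(c)=0$, and $f^m(c)$ is a critical value in $\sD(a,t)$.
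\end{proof}

\subsection{The fixed point equation near a critical point}
The next lemma takes the place of the Przytycki-type lemma of \cite{GOV20}. Its first step is a homogeneous form of the Lipschitz bound of Rumely and Winburn \cite{RW}.

\begin{lemma}\label{lm:local}
Let $m\geq1$ and $0<s\leq1$. Let $A$ be the set of fixed points $a$ of $f^m$ with $|(f^m)'(a)|<s$, and $N:=\#A$. For every critical point $c$ of $f$, the limit
\[u(c):=\lim_{z\to c}\frac{[f^m(z),z]}{\prod_{a\in A}[z,a]}\]
exists and satisfies $s\,e^{-2mR}\leq u(c)\leq e^{NmR}$.
\end{lemma}

\begin{proof}
Conjugation by $\mathrm{PGL}_2(\cO_K)$ preserves $R$ and the chordal metric, so we may assume that $c=0$. Put $\delta:=e^{-mR}\in|K^*|$ and $\rho:=s\delta^2\leq\delta\leq1$. Let $(Q(z),P(z))$ be the scalar multiple of $F^m(1,z)$ for which $\|(Q(0),P(0))\|=1$.

If $\|Z'-Z\|\leq\theta\|Z\|$ with $\theta\leq1$, then, since $F$ has coefficients in $\cO_K$ and by \eqref{eq:growth},
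\[\|F(Z')-F(Z)\|\leq\theta\|Z\|^d\leq\theta e^R\|F(Z)\|.\]
Applying this $m$ times gives $\|(Q(z),P(z))-(Q(0),P(0))\|\leq|z|/\delta$ for $|z|\leq\delta$. Thus $|P|_\delta,|Q|_\delta\leq1$, and $\|(Q(z),P(z))\|=1$ for $|z|<\delta$. Setting $H:=P-zQ$ and $J:=P'Q-PQ'$, we get
\[[f^m(z),z]=|H(z)|\quad\text{and}\quad(f^m)^\#(z)=|J(z)|\qquad\text{for }|z|<\delta.\]
Moreover $|J|_\delta\leq1/\delta$ and $J(0)=0$, so $|J(z)|\leq|z|/\delta^2$ on this disk. In particular, every fixed point of $f^m$ in $\{|z|<\rho\}$ belongs to $A$.

Let $H_A$ be the product, over $a\in A$, of $z-a$ if $|a|\leq1$ and of $1-z/a$ otherwise (with $z/\infty=0$). Then
\[|H_A(z)|=\prod_{a\in A}[z,a]\ \text{ for }|z|\leq1,\qquad|H_A|_\delta\geq\delta^N,\qquad|H_A|_\rho\leq1.\]
The points of $A$ are simple fixed points, because their multipliers differ from $1$. So $E:=H/H_A$ is a polynomial with no zero in $\{|z|<\rho\}$, and $u(c)=|E(0)|=|E|_\rho$. By multiplicativity,
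\[|H|_\rho\leq|E|_\rho=u(c)\leq|E|_\delta=\frac{|H|_\delta}{|H_A|_\delta}\leq\delta^{-N}.\]

It remains to see that $|H|_\rho\geq\rho$. Since $HQ'-H'Q=Q^2-J$, we have
\[P(0)=H(0)\quad\text{and}\quad Q(0)^2=(HQ'-H'Q)(0).\]
Both right-hand sides have absolute value at most $|H|_\rho/\rho$, and one of the left-hand sides has absolute value $1$.
\end{proof}

\section{Locally uniform approximation of the Lyapunov exponent}\label{sec:approx}

For a periodic point $z\in\bP^1$, let $\chi(z):=\frac1m\log|(f^m)'(z)|\in[-\infty,+\infty[$. This does not depend on the choice of $m\geq1$ with $f^m(z)=z$.

\subsection{Points of period dividing $m$}
We first prove the formula for the whole divisor $\Fix(f^m)$.

\begin{theorem}\label{tm:fix}
For every $m\geq1$ and every real number $\ell\leq\log\lambda_d$,
\[\Bigl|\sum_{z\in\Fix(f^m)}\max\{\ell,\chi(z)\}-(d^m+1)L(f)\Bigr|\leq(2d-2)^2m^2\bigl(|L(f)|+4R+|\ell|\bigr).\]
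\end{theorem}

\begin{proof}
Let $A$ and $N$ be as in Lemma~\ref{lm:local} with $s:=e^{m\ell}$, so that $A$ consists of the fixed points of $f^m$ with $\chi<\ell$. Put $q:=(2d-2)m\geq2$. By Proposition~\ref{prop:count}, $N\leq q$.

The points of $A$ are simple, so the remaining fixed points form a divisor $B:=\Fix(f^m)-A$ of degree $d^m+1-N$. At a point of $B$, the map $f$ is locally invertible and commutes with $f^m$. Hence $f$ permutes the points of $B$ and preserves their multiplicities. The chain rule then gives $\sum_B\chi=\sum_B\log f^\#$, and the terms in $g_f$ cancel when \eqref{eq:deriv} is summed over $B$. This yields the exact formula
\begin{equation}\label{eq:exact}
\sum_{z\in\Fix(f^m)}\max\{\ell,\chi(z)\}-(d^m+1)L(f)=N\bigl(\ell-L(f)\bigr)+\sum_{c\in\Crit(f)}\sum_{w\in B}\Phi(c,w).
\end{equation}

By \eqref{eq:fix}, for $z$ not fixed by $f^m$,
\[\sum_{w\in B}\Phi(z,w)=\Phi(f^m(z),z)-\sum_{a\in A}\Phi(z,a).\]
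By \eqref{eq:Phi}, each of the $N+1$ terms on the right differs by at most $2R/(d-1)$ from the logarithm of the corresponding chordal distance. Letting $z$ tend to a critical point $c$ and using Lemma~\ref{lm:local}, with $\max\{N,2\}\leq q$, we find
\[\Bigl|\sum_{w\in B}\Phi(c,w)\Bigr|\leq|\log u(c)|+\frac{2(N+1)R}{d-1}\leq m|\ell|+qmR+\frac{2(q+1)R}{d-1}.\]
There are $2d-2$ critical points, so \eqref{eq:exact} has absolute value at most
\[q|L(f)|+2q|\ell|+(q+2)^2R\leq q^2\bigl(|L(f)|+|\ell|+4R\bigr).\qedhere\]
\end{proof}

\subsection{End of the proof of Theorem~\ref{tm:main}}
Take $\ell:=\frac1n\log r\leq\log\lambda_d$. By \eqref{eq:dynatomic},
\[d_n\bigl(L_n(f,r)-L(f)\bigr)=\sum_{m|n}\mu(n/m)\Bigl(\sum_{z\in\Fix(f^m)}\max\{\ell,\chi(z)\}-(d^m+1)L(f)\Bigr).\]
Summing the bound of Theorem~\ref{tm:fix} over the divisors $m$ of $n$ gives the stated inequality.

In particular, $L(f)=\lim_{n\to\infty}L_n(f,\lambda_d^{\,n})$. Thus $L(f)$, like $L_n(f,r)$, depends only on the conjugacy class of $f$. Applying the inequality to every conjugate of $f$ proves the last assertion.\qed

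\end{document}
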